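\documentclass{article}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Alph}{\mathfrak A}
\newcommand{\blank}{\flat}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\unit}{\mathbf e}
\newcommand{\Rt}{{\mathcal R}^{\mathrm{t}}}
\newcommand{\Rc}{{\mathcal R}^{\mathrm{c}}}
\newcommand{\Rs}{{\mathcal R}^{\star}}
\newcommand{\Rw}{{\mathcal R}^{\mathrm{w}}}

\title{On the termination and confluence problems\\ for a single linear rewrite rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Termination of a term rewriting system with just one rule, linear on both sides, is shown to be undecidable. This answers a question of Dauchet, Problem~21 on the 1991 list of open problems in rewriting.

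Confluence of one rule, about which the same Problem asks, is undecidable too, again already for linear rules. So is the word problem for one fixed linear equation.
\end{abstract}

\section{Our results}

A rewrite rule $\lambda\to\rho$ is a pair of terms such that $\lambda$ is not a variable and contains all the variables of $\rho$. It is {\em linear} if no variable is repeated in $\lambda$ and none is repeated in $\rho$. We call a linear rule {\em planar} if both sides have the same variables, in the same left-to-right order. A rule is {\em non-overlapping} if no proper non-variable subterm of $\lambda$ has a common instance with $\lambda$.

\begin{theorem}\label{th:term}
The following problem is undecidable:
\begin{quote}
{\em Given a linear rule $\lambda\to\rho$. Is it terminating?}
\end{quote}
It is $\Pi^0_2$-complete, even for planar non-overlapping rules. The same holds for the question whether every term has a normal form.
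\end{theorem}

\begin{theorem}\label{th:conf}
The following problem is undecidable:
\begin{quote}
{\em Given a linear rule $\lambda\to\rho$. Is it confluent?}
\end{quote}
\end{theorem}

\begin{theorem}\label{th:word}
For one fixed planar rule $\lambda\to\rho$ the following problem is undecidable:
\begin{quote}
{\em Given ground terms $s,t$. Does $s=t$ follow from the equation $\lambda=\rho$?}
\end{quote}
\end{theorem}

\begin{theorem}\label{th:sig}
Theorems \ref{th:term}--\ref{th:word} hold already over the signature that consists of one binary symbol and one constant.
\end{theorem}

\subsection{What was known, and what remains open}

Problem~21 on the list of Dershowitz, Jouannaud and Klop \cite{DJK} contains three questions (see \cite{Der} for its history). The first, due to Dauchet, is whether termination of one left- and right-linear rule is decidable. The second is the special case of one string rule, that is, of unary symbols. The third is whether confluence of one rule is decidable when the symbols need not be unary. To the best of our knowledge, none of them had been answered.

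Dauchet \cite{Dau} proved termination undecidable for one {\em left}-linear rule. Other one-rule constructions are due to Lescanne \cite{Les}, to Middeldorp and Gramlich \cite{MG}, and to Geser, Middeldorp, Ohlebusch and Zantema \cite{GMOZ}. All these rules repeat variables. For linear systems, the best result we know of is undecidability for three rules, which Matiyasevich and S\'enizergues \cite{MS} proved even for strings. Confluence of one string rule is decidable \cite{Wra}.

Theorems \ref{th:term} and \ref{th:conf} answer the first and the third question. {\bf We do not answer the second one}: our method needs a symbol with two arguments. Theorem \ref{th:sig} shows that one such symbol and a constant are enough.

Over unary symbols, a planar equation is a defining relation of a monoid. Three relations are known to suffice for an undecidable word problem \cite{Mat}, and the case of one relation is a classical problem \cite{NB}. Theorem \ref{th:word} settles its analogue for trees, and says nothing about monoids themselves.

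\subsection{Where the idea comes from}

Marcinkowski and Ostropolski-Nalewaja \cite{MO} needed one conjunctive query to do the work of a disjunction of $n$ queries. They took the conjunction of the $n$ {\em components} and supplied $n-1$ {\em slots}, small structures in which a component can be satisfied for free. Then one component must be satisfied in the real data, and it may be any of them.

A set of $n$ rewrite rules is also a disjunction, while the left-hand side $f(l_1,\ldots,l_n)$ is a conjunction. If $n-1$ arguments of $f$ are slots, then the remaining argument decides whether the rule applies. But the arguments of $f$ are ordered, and we do not know in advance in which of them the data will be needed. Earlier one-rule constructions, going back to \cite{Dau}, also place several left-hand sides next to each other, and they meet this difficulty by making copies of the data. A linear rule cannot do that.

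Our solution is to nest $n$ occurrences of $f$, each with its own $n-1$ slots, above {\em a single copy} of the data. For $n=2$, the left-hand side and the term holding the data $t$ are essentially
$$ f\big(f(x,l_1),\,l_2\big) \qquad\text{and}\qquad f\big(f(S_1,t),\,S_2\big), $$
where the slot $S_1$ is an instance of $f(x,l_1)$ and the slot $S_2$ is an instance of $l_2$. The outer $f$ is a redex exactly when $t$ matches $l_1$, and the inner one exactly when $t$ matches $l_2$.

\subsection{Plan of the paper}

Section \ref{sec:source} lists the problems we reduce from. Section \ref{sec:tools} introduces components, slots and frames, which are common to all the reductions. Theorems \ref{th:term}, \ref{th:conf} and \ref{th:word} are proved in Sections \ref{sec:term}, \ref{sec:conf} and \ref{sec:word}. Section \ref{sec:sig} shrinks the signature.

\section{The sources of undecidability}\label{sec:source}

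Our Turing machines are deterministic, with one two-way infinite tape, blank letter $\blank$, at least two states, initial state $q_0$, and a partial transition function $\delta$. A machine halts when $\delta$ is undefined. A {\em configuration} consists of any state, any head position, and any tape with finitely many non-blank cells.

\begin{fact}\label{fact:tm}
(i) It is undecidable whether a given machine halts on the blank tape.

\noindent
(ii) The set of machines that halt from every configuration is $\Pi^0_2$-complete (Herman \cite{Her}; see also \cite{EGSZ}).
\end{fact}

For a finite set $\Theta$ of unordered pairs of words over a finite alphabet $\Alph$, let $\simeq$ be the least congruence on $\Alph^*$ that identifies the two words of each pair.

\begin{fact}\label{fact:thue}
There are $\Alph$ and $\Theta$, with all words in $\Theta$ of length at most $2$, for which it is undecidable whether a given word $w$ satisfies $w\simeq\varepsilon$.
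\end{fact}

To get Fact \ref{fact:thue}, take a finite monoid presentation of a group with undecidable word problem (Novikov, Boone \cite{Boo}). Then shorten its relations by repeatedly adding a new letter that names the product of two old ones.

\medskip\noindent
{\bf Until the end of Section \ref{sec:conf}, $M$ is a fixed Turing machine.} All the rules we build from $M$ are computable from it.

\section{Preparing the tools}\label{sec:tools}

Until Section \ref{sec:sig}, terms are taken over an arbitrary signature that contains the symbols we introduce. Positions are words over the positive integers. For a term $t$, we write $t^0$ for $t$ with every variable replaced by the constant $0$.

\subsection{Two redexes in one term}

Suppose a term has a redex, that is an instance of $\lambda$, at position $p$. The {\em pattern} of this redex is the set of positions $pp'$, where $p'$ is a non-variable position of $\lambda$. Two distinct redexes {\em overlap} if their patterns intersect. For a non-overlapping rule this never happens. The following is standard \cite{New,Hue}.

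\begin{observation}\label{obs:peaks}
Consider a linear rule.

\noindent
(i) If $s\to t_1$ and $s\to t_2$ contract distinct redexes that do not overlap, then $t_1$ and $t_2$ reach a common term in at most one step each. For a planar rule they do so in exactly one step each.

\noindent
(ii) Suppose a set of terms is closed under rewriting, and any two one-step reducts of any of its members reach a common term in at most one step each. Then the rule is confluent on this set.

\noindent
(iii) If the rule is planar and non-overlapping, then no infinite reduction starts from a term that has a normal form.
\end{observation}

\noindent{\sc Proof:}
In (i), either the redexes are at incomparable positions, or one lies in the value of a variable of the other. This value is neither compared nor copied, and a planar rule does not drop it. For (ii), tile the diagram.

For (iii), we show by induction on $m$ that if $s$ reaches a normal form $N$ in $m$ steps, then every one-step reduct $t_2$ of $s$ reaches $N$ in $m-1$ steps. Let $s\to t_1$ be the first of the $m$ steps, and let $t_2\neq t_1$. By (i), $t_1\to t$ and $t_2\to t$ for some $t$. By the hypothesis applied to $t_1$, the term $t$ reaches $N$ in $m-2$ steps.\qed

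\subsection{Instructions}\label{sec:instr}

We first describe $M$ by many rules, which we call {\em instructions} and apply {\bf at the root only}. We use the usual two-stack encoding (see \cite{EGSZ}), with three extra arguments. Tape letters are unary symbols, states are symbols of arity $5$, and $0,1,\#$ are constants. The instructions are:
\begin{align*}
q(1,z,x,a(y),p)&\Rightarrow q'(z,1,b(x),y,p) &&\text{if }\delta(q,a)=(q',b,\text{right}),\\
q(1,z,c(x),a(y),p)&\Rightarrow q'(z,1,x,c(b(y)),p) &&\text{if }\delta(q,a)=(q',b,\text{left}),\\
q(1,z,\#,a(y),p)&\Rightarrow q'(z,1,\#,\blank(b(y)),p) &&\text{if }\delta(q,a)=(q',b,\text{left}),\\
q(1,z,x,\#,p)&\Rightarrow q(z,1,x,\blank(\#),p) &&\text{for every state }q,
\end{align*}
where $c$ ranges over all tape letters. The third argument is the tape to the left of the head, reversed. The fourth is the rest of the tape. The fifth matters only in Section \ref{sec:conf}.

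Enumerate the instructions as $l_i\Rightarrow r_i$ for $1\le i\le n$, and rename their variables apart. We have $n\geq 2$, and all the instructions are planar. Write $t\Rightarrow_i t'$ if $t=l_i\sigma$ and $t'=r_i\sigma$ for some substitution $\sigma$. Call a term {\em stuck} if it is not an instance of any $l_i$. Then:

\medskip
\noindent (a) no term is an instance of both $l_i$ and $l_j$, for $i\neq j$;

\noindent (b) each $r_i^0$ is stuck, since its first argument is $0$.
\medskip

By (a), each term $t$ starts a unique maximal sequence $t\Rightarrow t'\Rightarrow\cdots$, called its {\em run}.

\begin{observation}\label{obs:runs}
If $M$ halts from every configuration, then every term has a finite run. Otherwise, some ground term built from the above symbols has an infinite run.
\end{observation}

\noindent{\sc Proof:}
Suppose $X$ and $Y$ are chains of letters that end with $\#$. The run of $q(1,1,X,Y,0)$ follows the computation of $M$ from the corresponding configuration. Its only other steps are those of the fourth kind, which never come twice in a row. So the run is infinite if and only if the computation is.

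For an arbitrary term $X$, obtain $\widehat X$ by keeping the maximal chain of letters at the top of $X$ and putting $\#$ below it. The map that sends $q(Z,Z',X,Y,Z'')$ to $q(1,1,\widehat X,\widehat Y,0)$ preserves each $\Rightarrow_i$. So any infinite run yields one of the form just considered.\qed

\subsection{Components, slots and frames}\label{sec:frames}

Let $f$ and $g$ be new symbols of arity $n+2$. Their last two arguments will be needed only in Section \ref{sec:conf}.

For $1\le i\le n$ let $\pi_i$ be the position $(i+1)(i+2)\cdots n$, so that $\pi_n$ is empty. Define $P_i[\,]$ as the context that has its hole at $\pi_i$, has $f$ at every proper prefix of $\pi_i$, and has fresh, pairwise distinct variables as all the remaining arguments of these $f$'s. We call them {\em side variables}. In particular $P_n[t]=t$. Put:
$$\Lambda\;=\;f\big(P_1[l_1],\ldots,P_n[l_n],\,v,\,u\big),$$
where $v,u$ are fresh variables. The term $\Lambda$ is linear. Its subterms $P_i[l_i]$ are the {\em components}. Note that $\Lambda$ has $l_i$ at position $i(i+1)\cdots n$.

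\begin{observation}\label{obs:nonoverlap}
No proper non-variable subterm of $\Lambda$ has a common instance with $\Lambda$.
\end{observation}

\noindent{\sc Proof:}
Only subterms with root $f$ matter. Such a subterm is found in some $P_i[l_i]$ at the (possibly empty) position $(i+1)\cdots(k-1)$, where $i<k\le n$. At its own position $k(k+1)\cdots n$ it has $l_i$, while $\Lambda$ has $l_k$ there. Now use (a).\qed

\medskip
The {\em slots} are the ground terms $S_i=(P_i[l_i])^0$, for $1\le i\le n$, and $S_0=f(0,\ldots,0)$. Every $f$ in a slot has $0$ as its first argument, because no $\pi_i$ contains the number $1$. The first argument of $\Lambda$ has root $f$, because $n\ge2$. Hence:

\begin{observation}\label{obs:slots}
No subterm of a slot is an instance of $\Lambda$.
\end{observation}

For a term $t$ put $C_{n+1}[t]=t$ and, for $k=n,\ldots,1$:
$$C_k[t]\;=\;f\big(S_1,\ldots,S_{k-1},\;C_{k+1}[t],\;S_{k+1},\ldots,S_n,\;S_0,\;0\big).$$
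We call $C[t]=C_1[t]$ the {\em frame} around $t$, and the root of $C_k[t]$ its {\em $k$-th level}.

At the $k$-th level, all the components but the $k$-th are matched by slots. The $k$-th one is left with $C_{k+1}[t]$, which has $f$ at every proper prefix of $\pi_k$ and has $t$ at $\pi_k$. This gives the main property of frames:

\begin{observation}\label{obs:frame}
$C_k[t]$ is an instance of $\Lambda$ if and only if $t$ is an instance of $l_k$. In this case the matching substitution sends $l_k$ to $t$, and sends the variables of all the other components to $0$. It sends $v$, $u$ and each side variable of $P_k$ to a slot or to $0$, independently of $t$.
\end{observation}

Finally, let $P_i^g[\,]$ be $P_i[\,]$ with each $f$ changed to $g$, and put:
$$Q_i\;=\;P_i^g\big[\,C[r_i]\,\big].$$
Thus $Q_i$ keeps the side variables where they were, and wraps the result of the $i$-th instruction in a new frame. Apart from $r_i$, this frame is ground.

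\section{Proof of Theorem \ref{th:term}}\label{sec:term}

The rule $\Rt$ is:
$$ f\big(P_1[l_1],\ldots,P_n[l_n],\,v,\,u\big)\;\longrightarrow\; g\big(Q_1,\ldots,Q_n,\,v,\,u\big).$$
It is planar because the instructions are, and it is non-overlapping by Observation~\ref{obs:nonoverlap}.

Both problems of Theorem \ref{th:term} are in $\Pi^0_2$. For normal forms this is immediate. Termination means, by K\"onig's lemma, that for every term there is a bound on the length of its reductions. So, by Fact \ref{fact:tm}(ii), the theorem follows from two lemmas:

\begin{lemma}\label{lem:term-neg}
If $M$ does not halt from some configuration, then some ground term has an infinite $\Rt$-reduction and has no normal form.
\end{lemma}

\begin{lemma}\label{lem:term-pos}
If $M$ halts from every configuration, then $\Rt$ is terminating.
\end{lemma}

\noindent{\sc Proof of Lemma \ref{lem:term-neg}:}
By Observation \ref{obs:frame}, if $t\Rightarrow_k t'$ then $C[t]$ rewrites, at its $k$-th level, to a term that contains $C[t']$. Take a ground term $t$ with an infinite run (Observation \ref{obs:runs}). Then $C[t]$ has an infinite reduction. By Observation \ref{obs:peaks}(iii) it has no normal form.\qed

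\medskip
\noindent{\sc Proof of Lemma \ref{lem:term-pos}:}
We have to deal with all terms, including those that look nothing like a frame. Frames are nevertheless the essential case:

\begin{lemma}\label{lem:frame-nf}
If $t$ is in $\Rt$-normal form and has a finite run, then $C[t]$ has a normal form.
\end{lemma}

We first derive Lemma \ref{lem:term-pos} from it. By Observation \ref{obs:peaks}(iii), it is enough to show that each term $s$ has a normal form. We use structural induction on $s$. Normalize the arguments of $s$. If the result is not in normal form, then it is $\Lambda\sigma$, with all the values of $\sigma$ in normal form. Contract this redex.

The resulting term is built, by the symbol $g$ alone, from values of $\sigma$ and from the frames $C[r_i\sigma]$. Each $r_i\sigma$ is in normal form, since $r_i$ contains no $f$, and it has a finite run by Observation \ref{obs:runs}. So Lemma \ref{lem:frame-nf} lets us normalize these frames. As no redex has root $g$, the whole term is then in normal form.\qed

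\medskip
\noindent{\sc Proof of Lemma \ref{lem:frame-nf}:}
We use induction on the length of the run of $t$.

\smallskip
\noindent{\sc Case 1.} $t$ is stuck.

\noindent
Each $f$ of $C[t]$ lies in $t$, or lies in a slot, or is a level. By the assumption on $t$ and by Observations \ref{obs:slots} and \ref{obs:frame}, none of them is the root of a redex. So $C[t]$ is in normal form.

\smallskip
\noindent{\sc Case 2.} $t\Rightarrow_k t'$.

\noindent
Contract $C_k[t]$. By Observation \ref{obs:frame}, it is replaced by a term built by $g$ from the constant $0$, slots, the frames $C[r_j^0]$ for $j\ne k$, and the frame $C[t']$. Each $C[r_j^0]$ is in normal form, by (b) and Case~1. The term $t'$ is in normal form, since $r_k$ contains no $f$ and its variables are replaced by subterms of $t$. So, by the induction hypothesis, we can normalize $C[t']$.

Now a redex could only be at one of the old levels $m<k$. But the subterm there has $g$ at position $m(m+1)\cdots(k-1)$, where $\Lambda$ has $f$. So we have reached a normal form.\qed

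\medskip
The proof of Theorem \ref{th:term} is complete.

\section{Proof of Theorem \ref{th:conf}}\label{sec:conf}

The rule $\Rt$ is always confluent. We will modify it so that it overlaps itself in exactly one way. The two orders of contracting the overlapping redexes will leave two different ground terms, $\alpha$ and $\beta$, at the same place. These terms will run $M$, and they will forget their difference only if $M$ halts.

Extend the list of Section \ref{sec:instr} by the {\em erasing instructions}:
$$q(1,z,x,a(y),p)\;\Rightarrow\; q(0,z,x,y,0)\qquad\text{if $\delta(q,a)$ is undefined.}$$
They are linear, and (a) and (b) still hold. In this section $n$, and all the notions of Section \ref{sec:frames}, refer to the extended list.

Take new constants $A,B$. For $X\in\{A,B\}$ let $t_0^X\Rightarrow t_1^X\Rightarrow\cdots$ be the run of $t^X_0=q_0(1,1,\#,\#,X)$. If $M$ halts on the blank tape, then the two runs use the same instructions and end in the same term. Otherwise they are infinite, and each $t_m^X$ has $X$ as its last argument. Put:
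$$\alpha=C[t_0^A],\qquad \beta=C[t_0^B].$$

Write $\bar P$ for the list $P_1[l_1],\ldots,P_n[l_n]$, write $\bar Q$ for $Q_1,\ldots,Q_n$, and let $\bar v$ be a list of $n+1$ fresh variables. The linear rule $\Rc$ is:
$$ f\big(\bar P,\; f(\bar v,u'),\; u\big)\;\longrightarrow\; f\big(\bar Q,\; f(\bar v,\beta),\;\alpha\big).$$
Call its two sides $\lambda$ and $\rho$.

Since $\lambda$ is an instance of $\Lambda$, Observation \ref{obs:nonoverlap} shows that two redexes can overlap only when one is the $(n+1)$-st argument of the other. The outer one then has the form
\begin{equation}\label{eq:peak}
f\big(\bar P\sigma,\; f(\bar P\tau,\, f(\bar s,s'),\, s''),\; s'''\big).
\end{equation}
Each of these two redexes survives the contraction of the other. Contracting first the outer one and then the inner one gives $D[\alpha]$. The opposite order gives $D[\beta]$. Here:
\begin{equation}\label{eq:D}
D[\,]\;=\;f\big(\bar Q\sigma,\; f(\bar Q\tau,\, f(\bar s,\beta),\, [\,]\,),\; \alpha\big).
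\end{equation}

By Fact \ref{fact:tm}(i), the theorem again follows from two lemmas:

\begin{lemma}\label{lem:conf-neg}
If $M$ does not halt on the blank tape, then $\Rc$ is not confluent, even on ground terms.
\end{lemma}

\begin{lemma}\label{lem:conf-pos}
If $M$ halts on the blank tape, then $\Rc$ is confluent.
\end{lemma}

\noindent{\sc Proof of Lemma \ref{lem:conf-neg}:}
In (\ref{eq:peak}), take $0$ for all the values of $\sigma,\tau$ and for $\bar s,s',s'',s'''$. Consider the root of (\ref{eq:D}) and its $(n+1)$-st argument. Both have a first argument with root $g$, and a term with root $g$ rewrites only to terms with root $g$. So no reduction from $D[\alpha]$ or $D[\beta]$ ever makes a step at these two positions. A common reduct of $D[\alpha]$ and $D[\beta]$ would therefore give a common reduct of $\alpha$ and $\beta$. We show that there is none.

Call a position {\em hidden} if it is at or below the last argument of an occurrence of $f$, of $g$, or of a state. Call it {\em visible} otherwise. Inspection of the rule shows that:

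\smallskip
\noindent\textbullet~ a variable has a visible occurrence in $\lambda$ if and only if it has one in $\rho$;

\noindent\textbullet~ the occurrences of states in $\lambda$ are the roots of the terms $l_i$, and they are visible;

\noindent\textbullet~ the visible occurrences of states in $\rho$ are the roots of the terms $r_i$, and occurrences in slots, whose last argument is $0$.
\smallskip

We claim that {\em every reduct of $\alpha$ has a visible subterm of the form $t_m^A$}. This holds for $\alpha$. Consider a step from a term with such a subterm. The redex is not inside $t_m^A$, which contains no $f$. If $t_m^A$ is disjoint from the redex, or lies in the value of a variable, then it survives and stays visible. Otherwise its root belongs to the pattern, so that $t_m^A$ is the instance of some $l_i$. Then the step produces a visible $t^A_{m+1}$.

We also claim that {\em in every reduct of $\beta$, each visible occurrence of a state has $B$ or $0$ as its last argument}. This holds for $\beta$. Consider a visible occurrence of a state after a step. If it comes from the context of the redex, or from the value of a variable, then it was visible before. Its last argument was then a constant, and has not changed. If it lies in a new slot, its last argument is $0$. If it is the root of some $r_i$, its last argument is $0$ or is inherited from the visible instance of $l_i$.

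Each $t_m^A$ has $A$ as its last argument, so no term is a reduct of both $\alpha$ and $\beta$.\qed

\medskip
\noindent{\sc Proof of Lemma \ref{lem:conf-pos}:}
Let $\mathcal E$ be the set of terms reachable from $\alpha$ or from $\beta$, in zero or more steps.

\begin{lemma}\label{lem:E}
If $M$ halts on the blank tape, then any two terms of $\mathcal E$ have a common reduct.
\end{lemma}

Assume Lemma \ref{lem:E} for the moment. It allows us to treat all of $\mathcal E$ as one constant. Let $\star$ be a constant outside the signature, and let $\Rs$ be the rule:
$$ f\big(\bar P,\; f(\bar v,u'),\; u\big)\;\longrightarrow\; f\big(\bar Q,\; f(\bar v,\star),\;\star\big).$$
For this rule, the two orders of contraction in (\ref{eq:peak}) give the same term. By Observation \ref{obs:peaks}(i) and (ii), $\Rs$ is confluent.

A {\em sketch} is a term in which $\star$ occurs only as the last argument of $f$ or of $g$. A {\em filling} of a sketch is obtained by replacing each occurrence of $\star$, independently, with a term of $\mathcal E$. Let $t$ be a filling of a sketch $T$. We make two claims.

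\smallskip
{\em (I) If $T\to T'$ by $\Rs$, then $T'$ is a sketch, and the $\Rc$-step at the same position takes $t$ to a filling of $T'$.}

Indeed, a variable of $\lambda$ that is matched to $\star$ is the last argument of some $f$. So it is either dropped or becomes the last argument of some $g$. The two new occurrences of $\star$ are last arguments of $f$, and in the step from $t$ they are filled with $\alpha$ and $\beta$.

\smallskip
{\em (II) If $t\to t'$ by $\Rc$, then $t'$ is a filling of $T$, or of a one-step $\Rs$-reduct of $T$.}

If the redex lies in one of the inserted terms, this holds because $\mathcal E$ is closed under rewriting. Otherwise the whole pattern avoids the inserted terms, because $\lambda$ contains no $g$ and the last argument of each of its $f$'s is a variable. Since $\lambda$ is linear, $T$ has a redex at the same position, and (I) applies.

\smallskip
Now let $s\to^* t_1$ and $s\to^* t_2$ by $\Rc$. The term $s$ is a sketch and is its own filling. By (II), $t_1$ and $t_2$ are fillings of two $\Rs$-reducts of $s$. These have a common $\Rs$-reduct $T$. By (I), $t_1$ and $t_2$ rewrite to two fillings of $T$. Lemma \ref{lem:E}, applied at each occurrence of $\star$ in $T$, gives a common reduct of these fillings.\qed

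\medskip
\noindent{\sc Proof of Lemma \ref{lem:E}:}
We first join $\alpha$ and $\beta$. The slot $S_0$ matches $f(\bar v,u')$. So, by Observation \ref{obs:frame}, if $t\Rightarrow_k t'$ then $C[t]\to D_k[C[t']]$, for a context $D_k$ that depends on $k$ but not on $t$. The runs of $t_0^A$ and $t_0^B$ use the same instructions and end in the same term. By following them, we rewrite $\alpha$ and $\beta$ to the same term.

It remains to find a set that contains $\alpha$ and $\beta$, is closed under rewriting, and on which $\Rc$ is confluent. Call a term {\em tame} if the $(n+1)$-st argument of each of its $f$'s is either $0$ or of the form $f(0,\ldots,0,s)$. Such an argument is not a redex, so a tame term has no overlapping redexes. Slots are tame, and so are frames around tame terms. In particular $\alpha$ and $\beta$ are tame.

Consider a step from a tame term. The variables $\bar v$ are matched to zeros, and all other variables to tame terms, so the redex is replaced by a tame term. If the step takes place within the $(n+1)$-st argument $f(0,\ldots,0,s)$ of some other $f$, then it takes place within $s$. So the result of the step is tame. By Observation \ref{obs:peaks}(i) and (ii), $\Rc$ is confluent on tame terms.

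Any two terms of $\mathcal E$ are connected by steps, in either direction, between tame terms. So they have a common reduct.\qed

\medskip
The proof of Theorem \ref{th:conf} is complete.

\section{Proof of Theorem \ref{th:word}}\label{sec:word}

An equation follows from $\lambda=\rho$ if and only if its sides are connected by steps of $\lambda\to\rho$, made in either direction. We denote this relation by $\leftrightarrow^*$.

So far, each step left a used frame behind. Now we must name the final term in advance, so we will keep one frame and reuse its slots. The slots will change as they are used. We will restore them by undoing the computation, as in Bennett's reversible simulation \cite{Ben}.

Fix $\Alph$ and $\Theta$ from Fact \ref{fact:thue}. Let $\reg$ be a symbol whose argument places are indexed by $\Alph\cup\{\varepsilon\}$. For $a\in\Alph\cup\{\varepsilon\}$ and a list $\bar z$ of $|\Alph|$ terms, let $\reg_a(\bar z)$ have $1$ at place $a$, and $\bar z$, in order, at the other places. The {\em code} of $a$ is $\underline a=\reg_a(0,\ldots,0)$. Note that $\underline b$ matches $\reg_a(\bar z)$ only if $a=b$, whereas $\reg(1,\ldots,1)$ matches it for every $a$.

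Let $\langle\cdot,\cdot\rangle$ be a binary symbol and $\rec$ a symbol of arity $5$. We use a new list of instructions $l_i\Rightarrow r_i$, again with variables renamed apart. The first three are:
\begin{align*}
\rec(x,z,z',y,p)&\;\Rightarrow_1\;\rec(\langle x,z\rangle,\underline\varepsilon,z',y,p),\\
\rec(x,z,z',y,p)&\;\Rightarrow_2\;\rec(x,z,\underline\varepsilon,\langle z',y\rangle,p),\\
\rec(\#,\underline\varepsilon,\underline\varepsilon,\#,\langle1,z\rangle)&\;\Rightarrow_3\;\rec(\#,\underline\varepsilon,\underline\varepsilon,\#,\langle z,1\rangle).
\end{align*}
Instructions $4,\ldots,n$ are:
$$\rec(x,\reg_a(\bar z),\reg_b(\bar z'),y,p)\;\Rightarrow\;\rec(x,\reg_{c}(\bar z),\reg_{d}(\bar z'),y,p),$$
for all $a,b,c,d\in\Alph\cup\{\varepsilon\}$ such that the words $ab$ and $cd$ are equal or form a pair in $\Theta$. All the instructions are planar. With the contexts $P_i$ of Section \ref{sec:frames}, so is the rule $\Rw$:
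$$ f\big(P_1[l_1],\ldots,P_n[l_n],\,v,\,u\big)\;\longrightarrow\; f\big(P_1[r_1],\ldots,P_n[r_n],\,v,\,u\big).$$

A {\em record} is a term $\rec(X,\underline a,\underline b,Y,Z)$ of the following form. The {\em left stack} $X$ is built from $\#$ by the operations $X\mapsto\langle X,\underline c\rangle$. The {\em right stack} $Y$ is built from $\#$ by the operations $Y\mapsto\langle\underline c,Y\rangle$. The {\em flag} $Z$ is $\langle1,0\rangle$ or $\langle0,1\rangle$. We call $\underline a$ and $\underline b$ the {\em registers}. The {\em word} of a record is obtained by reading all its codes from left to right. Inspection of the instructions gives:

\begin{observation}\label{obs:records}
Each instruction, used in either direction, takes a record to a record with a $\simeq$-equivalent word. Only instruction $3$ changes the flag, and it applies only to records whose word is empty.
\end{observation}

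Each of these instructions can be repeated forever on a suitable term. Let $d_{j,0}$ be $l_j$ with every variable replaced by $1$. Then there is an infinite sequence
$$d_{j,0}\Rightarrow_j d_{j,1}\Rightarrow_j d_{j,2}\Rightarrow_j\cdots$$
For $j\le2$ the reason is that $l_j$ matches every term with root $\rec$. For $j\geq3$ the sequence is constant.

A {\em loose frame} around $t$ is defined like $C[t]$, except that each occurrence of a slot $S_j$ with $j\geq 1$ is replaced by $(P_j[d])^0$, for some ground term $d$ without $f$. We call $d$ the {\em content} of this slot. For $\kappa\in\mathbb N^n$, let $C^\kappa[t]$ be the loose frame in which the $j$-th slot of level $k$ has content $d_{j,\kappa_k}$. Write $\unit_k$ for the $k$-th unit vector. A step at level $k$ gives:
\begin{equation}\label{eq:lift}
\text{if}\quad t\Rightarrow_k t'\quad\text{then}\quad C^\kappa[t]\;\to\; C^{\kappa+\unit_k}[t'].
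\end{equation}

For $w\in\Alph^*$, let $t_w$ be the record with empty left stack, both registers $\underline\varepsilon$, the letters of $w$ on the right stack, and flag $\langle1,0\rangle$. Let $t'_w$ be the same record with flag $\langle0,1\rangle$. Put:
$$s_w=C^{|w|\unit_2}[t_w],\qquad s'_w=C^{|w|\unit_2+\unit_3}[t'_w].$$
By Fact \ref{fact:thue}, Theorem \ref{th:word} follows from two lemmas:

\begin{lemma}\label{lem:word-neg}
If $s_w\leftrightarrow^* s'_w$ then $w\simeq\varepsilon$.
\end{lemma}

\begin{lemma}\label{lem:word-pos}
If $w\simeq\varepsilon$ then $s_w\leftrightarrow^* s'_w$.
\end{lemma}

\noindent{\sc Proof of Lemma \ref{lem:word-neg}:}
In a loose frame around a record, every $f$ other than a level has $0$ as its first argument. So a step, in either direction, can only be made at some level $k$. It changes the contents of the slots of this level, and applies instruction $k$ to the record, in the same direction. The result is again a loose frame around a record.

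Hence $t_w$ and $t'_w$ are connected by instructions. Their flags differ, so $w\simeq\varepsilon$ by Observation \ref{obs:records}.\qed

\medskip
\noindent{\sc Proof of Lemma \ref{lem:word-pos}:}
By a {\em move} we mean a use of instruction $1$ or $2$ in either direction (a push or a pop), or a forward use of one of the instructions $4,\ldots,n$.

Suppose both registers hold $\underline\varepsilon$. Moves can transfer a letter from either stack to the other: pop it, pass it to the other register, and push it. They can also perform a replacement from $\Theta$ where the stacks meet: pop the at most two letters involved, change the registers, and push those that do not hold $\underline\varepsilon$. Since $w\simeq\varepsilon$, some sequence of moves leads from $t_w$ to $\rec(\#,\underline\varepsilon,\underline\varepsilon,\#,\langle1,0\rangle)$.

Using (\ref{eq:lift}), we follow these moves starting from $s_w$. At all times $\kappa_1$ and $\kappa_2$ are the heights of the two stacks, and the other coordinates do not decrease. So $\kappa$ stays in $\mathbb N^n$. Next we use instruction $3$, which changes the flag and adds $\unit_3$ to $\kappa$.

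Each earlier step was an instance of (\ref{eq:lift}) with $k\neq3$. It remains an instance if, on both sides, we change the flag and add $\unit_3$ to the vector. So we can retrace all these steps in reverse order, and we arrive at $s'_w$.\qed

\section{Remark about the signature. Proof of Theorem \ref{th:sig}}\label{sec:sig}

Let $\Sigma$ be the finite signature used in one of the three constructions. Take a binary symbol $\cdot$ and a constant $o$, both outside $\Sigma$. Choose pairwise distinct numbers $N_h$, for $h\in\Sigma$, with $N_h$ at least the arity $k$ of $h$, and put:
$$E_h(x_1,\ldots,x_k)\;=\;\big((\cdots((o\cdot e_1)\cdot e_2)\cdots)\cdot e_{N_h}\big)\cdot\big(o\cdot(o\cdot o)\big),$$
where $e_i=x_i\cdot o$ for $i\le k$, and $e_i=o$ for $i>k$. A {\em block} in a term is the set of positions covered by the non-variable part of some $E_h$, in a subterm that is an instance of $E_h$.

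\begin{observation}\label{obs:blocks}
Distinct blocks of a term are disjoint, and a block determines its symbol $h$.
\end{observation}

\noindent{\sc Proof:}
If two blocks intersect, then the root of one lies in the other. The right argument of the root of a block is $o\cdot(o\cdot o)$. The right argument of any other binary node of a block is $o$ or has the form $t\cdot o$. So the two roots coincide. The length of the leftmost branch from this root determines $h$.\qed

\medskip
For a term $s$ over $\Sigma\cup\{\cdot,o\}$, obtain $\enc(s)$ by replacing each symbol $h\in\Sigma$ with $E_h$. Call $s$ {\em block-free} if it has no blocks. All terms over $\Sigma$ are block-free.

\begin{lemma}\label{lem:enc}
Let $\lambda\to\rho$ be a linear rule over $\Sigma$, where $\rho$ is not a variable. Then the block-free terms are closed under this rule. The map $\enc$ is an isomorphism from the block-free terms, rewritten by $\lambda\to\rho$, onto all the terms over $\{\cdot,o\}$, rewritten by $\enc(\lambda)\to\enc(\rho)$.
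\end{lemma}

\noindent{\sc Proof:}
A block is connected and contains no symbol of $\Sigma$. So a block present after a step lies entirely in the context of the redex, or entirely in the value of a variable. In both cases it was present before the step.

For $t$ over $\{\cdot,o\}$, obtain $\dec(t)$ by replacing each block with its symbol. This is well defined by Observation \ref{obs:blocks}. The term $\dec(t)$ is block-free, and $\enc(\dec(t))=t$. If $s$ is block-free, then the only blocks of $\enc(s)$ are those inserted by $\enc$: any other would be disjoint from them, and so would be a block of $s$. Hence $\dec(\enc(s))=s$.

Finally, the pattern of an instance of $\enc(\lambda)$ in $t$ is a union of blocks, arranged like the symbols of $\lambda$. So the redexes of $t$ correspond exactly to those of $\dec(t)$, and $\enc$ commutes with contracting them.\qed

\medskip
The map $\enc$ preserves linearity and planarity. It also keeps a rule non-overlapping: two intersecting patterns in $t$ share a block, so the corresponding patterns in $\dec(t)$ intersect.

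Lemmas \ref{lem:term-pos} and \ref{lem:conf-pos} were proved over any signature containing $\Sigma$, so they apply to the block-free terms. The counterexamples in Lemmas \ref{lem:term-neg} and \ref{lem:conf-neg} are ground terms over $\Sigma$. By Lemma \ref{lem:enc}, all four lemmas therefore hold for the encoded rules. For Theorem \ref{th:word}, apply Lemma \ref{lem:enc} to $\Rw$ and to its converse. This proves Theorem~\ref{th:sig}.\qed

\end{document}
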